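\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\Hh}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\up}{\overline\phi}
\newcommand{\lo}{\underline\phi}

\title{Growth-fragmentation equations in a changing environment:\\ asymptotic profiles without confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The growth-fragmentation equation describes particles that gain mass and split. The usual theorems on its long-time behaviour assume constant coefficients and a balance condition that confines the population to bounded sizes. We let the coefficients depend on time in an arbitrary measurable way. For asymptotically linear growth and bounded fragmentation rates, where confinement can fail, and for kernels comparable to a power, we prove that no balance condition is needed: any two solutions become proportional, and a solution started in the remote past has a limiting size profile. The proof exchanges the pasts of two lineages where they cross. For general coefficients, we also give a necessary and sufficient condition for Malthusian behaviour with exponential speed, and explicit criteria that involve only time averages.
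\end{abstract}

\noindent\textit{Classification MSC:} 35Q92, 35B40, 45K05, 47D06, 60J25

\section{Introduction}

Think of a population of cells or polymers, each of which grows and occasionally breaks into smaller ones. The rates are set by an environment (a nutrient level, a temperature, the dose of a drug) that is rarely constant. The concentration $u_t(x)$ of particles of size $x>0$ then solves
\begin{equation}\label{gfe}
\partial_tu_t(x)+\partial_x\big(\tau(t,x)u_t(x)\big)+(B+d)(t,x)u_t(x)=\int_x^\infty B(t,y)k(t,y,x)u_t(y)\,dy,
\end{equation}
with no inflow at $x=0$. Here $\tau>0$ is the \emph{growth rate}, $B\ge0$ the \emph{fragmentation rate} and $d$ a death rate. The \emph{kernel} $k(t,x,\cdot)\ge0$ is the density of fragments on $(0,x)$, and its integral $N(t,x)$ is their mean number. Mass need not be conserved. We abbreviate
\[
\kappa=Bk,\qquad b=BN,\qquad D=B+d.
\]
The coefficients are Borel functions, defined for all $t\in\R$. No continuity, periodicity or stationarity in time is required. We always assume:
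\begin{enumerate}[label=(H\arabic*)]
\item $\tau$ is $C^1$ in $x$; the functions $\tau,1/\tau,\partial_x\tau,b,D$ are bounded on $\R\times[0,R]$ for every $R$; and $\int^\infty dx/\sup_t\tau(t,x)=\infty$.
\end{enumerate}
Let $\varphi_{s,t}$ be the flow of $\dot x=\tau(t,x)$. It does not explode, and for every $R$ there is an integer $t_R$ such that $\varphi_{s,s+t_R}(0)>R$ for all $s$. So tiny particles become macroscopic in bounded time, as in Cavalli's setting \cite{Cav}.

We work with the weak form of \eqref{gfe}, associated with the operators
\[
\A_tf(x)=\tau(t,x)f'(x)+\int_0^xf(y)\kappa(t,x,y)\,dy-D(t,x)f(x).
\]
Let $X$ be the Markov process that follows the flow and jumps from $x$ to $y$ at rate $\kappa(t,x,y)\,dy$. We call its paths \emph{lineages}. The solution started from a measure $\mu$ at time $s$ is $f\mapsto\langle\mu,T_{s,t}f\rangle$, where
\begin{equation}\label{FK}
T_{s,t}f(x)=\E_{s,x}\big[\mathcal E_{s,t}f(X_t)\big],\qquad \mathcal E_{s,t}=\exp\int_s^t(b-D)(r,X_r)\,dr.
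\end{equation}
Expanding over the jumps of $X$ turns this Feynman--Kac formula into the Duhamel series of \eqref{gfe}. A lineage started in $[0,R]$ stays in a bounded set during a bounded time, so its jump rate and $|\log\mathcal E|$ are bounded too. We use this without further mention.

With constant coefficients, the central question is that of \emph{Malthusian behaviour}:
\begin{equation}\label{malthus}
\lim_{t\to\infty}e^{-\lambda t}T_{0,t}f(x)=h(x)\langle\nu,f\rangle
\end{equation}
for compactly supported $f$. Following Bertoin and Watson \cite{BW,Ber}, Cavalli \cite{Cav} proved that, for $d=0$ and bounded $B$ and $N$, the convergence holds exponentially fast when
\begin{equation}\label{cav}
\limsup_{x\to\infty}B(x)(N(x)-1)<\lambda .
\end{equation}
Like the other standard criteria, this one keeps the relevant lineages among bounded sizes. Without some condition of this kind, \eqref{malthus} can fail.

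Yet \eqref{malthus} makes two separate claims. The population grows exponentially, and its size distribution forgets the initial state. The second claim, which demographers call weak ergodicity \cite{Coh}, is the reason why observed size distributions carry information about the rates. It makes sense in any environment and with or without confinement. We ask whether it is true there.

\subsection*{Main results}

When $B$ is bounded and stays away from $0$ at large sizes, the borderline for confinement is linear growth (see Section \ref{S5}). Our main theorem concerns this regime. Suppose that $\tau$ is $C^1$ in $x$ and that there are constants $C,\theta>0$, $\eta\in(0,1)$ and functions $g(t)$, $\bar D(t)$, $\bar\kappa(t,z)$ such that:
\begin{enumerate}[label=(K\arabic*)]
\item $|D|\le C$, and both $\tau(t,x)/(1+x)$ and $\kappa(t,x,y)(1+x)^\theta y^{1-\theta}$, for $0<y<x$, lie in $[C^{-1},C]$;
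\item $|\partial_x\tau(t,x)-g(t)|+|D(t,x)-\bar D(t)|\le C(1+x)^{-\eta}$, and for $x\ge1$, $0<z<1$,
\[
|x\kappa(t,x,xz)-\bar\kappa(t,z)|\le Cx^{-\eta}z^{\theta-1}.
\]
\end{enumerate}
The second condition says that the coefficients become self-similar at large sizes. A typical example is
\[
\tau=g_1(t)+g(t)x,\qquad B=\frac{B_1(t)\,x}{1+x},\qquad k=\frac1xk_0\Big(t,\frac yx\Big),\qquad d=\frac{d_1(t,x)}{1+x},
\]
where $g_1,g,B_1,k_0$ are any measurable functions bounded away from $0$ and $\infty$, and $d_1$ is bounded.

\begin{thm}\label{T1}
Assume {\rm(K1)} and {\rm(K2)}. There are $\gamma>0$, functions $h_s:[0,\infty)\to(0,\infty)$ with $T_{s,t}h_t=h_s$, and Radon measures $\nu_t$ equivalent to Lebesgue measure, with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item For all $s\in\R$, $R>0$ and every measure $\mu$ with $\int(1+x)^\gamma\mu(dx)<\infty$,
\[
\lim_{t\to\infty}\frac{\langle\mu,T_{s,t}f\rangle}{T_{0,t}f(0)}=\langle\mu,h_s\rangle,
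\]
uniformly over the bounded $f\ge0$ that vanish outside $[0,R]$ and have $\int f>0$.
\item For all $t\in\R$, $x\ge0$ and every bounded $f$ with compact support,
\[
\lim_{s\to-\infty}\frac{T_{s,t}f(x)}{T_{s,0}\one_{[0,1]}(x)}=\langle\nu_t,f\rangle .
\]
\end{enumerate}
\end{thm}

No hypothesis weighs fragmentation against growth or involves a Malthus exponent. The environment may confine the population, drive it to infinity, or alternate between the two. In all cases the size distribution on bounded sets ends up depending on the environment alone, and the initial state leaves only the factor $\langle\mu,h_s\rangle$. Since the time dependence is arbitrary, it may also be produced by the population itself, for instance through a shared resource. Part (i) then applies to any two subpopulations of a solution of the nonlinear model.

In a periodic environment the two limits combine. We obtain \eqref{malthus} up to a subexponential factor.

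\begin{cor}\label{C1}
Assume {\rm(K1)} and {\rm(K2)}, and let the coefficients be $1$-periodic in time (for instance constant). Put $\Theta_n=T_{0,n}\one_{[0,1]}(0)$. Then $\Theta_{n+1}/\Theta_n\to e^\lambda$ for some $\lambda\in\R$, and for bounded $f$ with compact support,
\[
\lim_{n\to\infty}\Theta_n^{-1}\,T_{s,t+n}f(x)=h_s(x)\langle\nu_t,f\rangle .
\]
\end{cor}

Confinement governs the \emph{speed} of forgetting. We make this precise for general coefficients, with $B$ possibly unbounded. In place of (K1) and (K2) we assume two local conditions, which are discussed in Section \ref{S5}.
\begin{enumerate}[label=(H\arabic*)]
\setcounter{enumi}{1}
\item For every $R$, the family $\{\kappa(t,x,\cdot):t\in\R,\ 1/R\le x\le R\}$ is uniformly integrable.
\item For all $0<\delta<R$ there is an integer $L$ such that, for every $M$ and some $c=c(\delta,R,M)>0$, one has $T_{s,t}(x,dy)\ge c\one_{[\delta,R]}(y)\,dy$ whenever $x\le R$ and $L\le t-s\le M$.
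\end{enumerate}
For integers $s<t$, the following quantities measure the local growth and the weight of an excursion to large sizes:
\begin{align*}
Z_R(s,t)&=\inf_{x\le R}T_{s,t}\one_{[0,R]}(x),\\
E_R(s,t)&=\sup_{x\le R}\E_{s,x}\big[\mathcal E_{s,t};\ X_t\le R,\ X_r>R\text{ for all integers }r\in(s,t)\big].
\end{align*}
Put $R_0=\sup_s\varphi_{s,s+1}(0)$.

\begin{thm}\label{T2}
Under {\rm(H1)--(H3)}, the following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item There are a bounded function $\lambda$, a constant $\beta>0$, positive functions $h_s$ and Radon measures $\nu_t$ such that, for every large $R$, $\log h$ is bounded on $\R\times[0,R]$, $\inf_t\nu_t([0,R])>0$, and
\[
\Big|e^{-\int_s^t\lambda}\,T_{s,t}f(x)-h_s(x)\langle\nu_t,f\rangle\Big|\le C_R\,e^{-\beta(t-s)}\|f\|_\infty
\]
for all $s\le t$, $x\le R$ and $f$ vanishing outside $[0,R]$.
\item There are $R\ge R_0$, a bounded function $q$ and $C,\varepsilon>0$ such that, for all integers $s<t$,
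\[
E_R(s,t)\le Ce^{\int_s^t(q-\varepsilon)},\qquad\text{and}\qquad Z_R(s,t)\ge C^{-1}e^{\int_s^tq}\ \text{ if }t-s\ge C.
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{C2}
Assume {\rm(H1)--(H3)}. Let $V$ be positive and $C^1$ on $[0,\infty)$, let $q$ be bounded, and suppose that $\A_tV(x)\le q(t)V(x)$ for all $t$ and all $x\ge R_1$. Then Theorem \ref{T2}{\rm(i)} holds in each of the following cases.
\begin{enumerate}[label=\rm(\alph*)]
\item For some $R,c,\varepsilon>0$, one has $Z_R(s,t)\ge c\exp\int_s^t(q+\varepsilon)$ whenever $t-s$ is large.
\item $V(x)\to\infty$ as $x\to\infty$, and there are $C,\varepsilon>0$ and a bounded function $q_1(t)\le\inf_x(b-D)(t,x)$ such that $\int_s^t(q_1-q)\ge\varepsilon(t-s)-C$ for all $s\le t$.
\end{enumerate}
\end{cor}

For constant coefficients, $Z_R(0,t)$ grows at the Malthus exponent, and (a) with $V=1$ is the criterion \eqref{cav}. Case (b) involves the coefficients only.

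Our results have limits. Theorem \ref{T1} gives no rate and needs a kernel comparable to a power. Kernels without a density, such as equal mitosis, are not treated.

\subsection*{Related results}

For constant coefficients, eigenelements were constructed under balance conditions by Doumic and Gabriel \cite{DG}. General criteria for exponential convergence are given in \cite{Ber,Cav,BCGM} and by Villemonais and Watson \cite{VW}. The conditions of \cite{BCGM} are also necessary. Doumic and Escobedo \cite{DE} showed that \eqref{malthus} fails for linear growth and homogeneous fragmentation, and Cavalli \cite{Cav2} studied piecewise linear growth.

Much less is known when the coefficients vary. Gabriel \cite{Gab} treats periodic modulations of linear growth by a change of variables. El Abdouni \cite{ElA} obtains exponential convergence for periodic $\tau$ and $B$ that are affine in $x$. Cloez, El Abdouni and Gabriel \cite{CEG} consider periodic nonlocal transport equations whose potential tends to $-\infty$. Abstract stability theorems for time-varying positive semigroups are due to Bansaye, Cloez and Gabriel \cite{BCG} and to Del Moral, Horton and Jasra \cite{DHJ}. They rest on global Doeblin or Lyapunov conditions, together with bounds that compare different starting points. In Theorem \ref{T2} such bounds are derived from (ii). The implication (i)$\Rightarrow$(ii) is a time-inhomogeneous form of one half of Kendall's renewal theorem \cite{Ken}.

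The closest relative of Theorem \ref{T1} that we know is Kesten's ratio limit theorem \cite{Kes} for time-homogeneous chains on $\mathbb N$ with bounded jumps, which also needs no recurrence. Here the jumps are unbounded and there is no time homogeneity. Exchanging paths at a crossing goes back to Karlin and McGregor \cite{KM}. It is a standard source of monotonicity for ratios of partition functions of planar polymers, where reverse martingales are also used; see \cite{JRA}. For lineages, which can jump over each other, the exchange gives an inequality only up to a constant. The main point of our proof is that this is still enough to obtain a limit.

\subsubsection*{Outline of the paper}
Section \ref{S2} proves a ratio limit theorem for chains of points in a half-plane. Section \ref{S3}, which is independent of it, proves Theorem \ref{T2}. Theorem \ref{T1} and the corollaries are proved in Section \ref{S4}, and Section \ref{S5} contains examples. The constants $c,C>0$ may change from line to line.

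\section{Background on crossing chains}\label{S2}

\subsection{Setup}

Let $\Hh=\{(e,s)\in\R^2:e\le s\}$. We write $e(p)$ and $s(p)$ for the coordinates of $p$, and call $s(p)$ its \emph{time}. We write $p\le p'$ for the coordinatewise order, and $p\prec p'$ when both inequalities are strict. Put $o_t=(t,t)$ and $\Delta(a,a')=\{a\le e\le s\le a'\}$. We are given a measure $m$ on $\Hh$, a Borel function $w$ on $\Hh^2$ and a constant $W\ge1$ such that:
\begin{enumerate}[label=(A\arabic*)]
\item the lines $\{e=a\}$ and $\{s=a\}$ are $m$-null, and $\sup_am(\Delta(a,a+l))<\infty$ for every $l$;
\item the half-strips $\{a<e<a',\,s>a''\}$ and $\{a<s<a',\,e<a''\}$ have infinite mass whenever $a<a'$;
\item $W^{-1}\le w(p,p')\le W$ if $p\prec p'$, and $w(p,p')=0$ otherwise.
\end{enumerate}
A \emph{chain} from $p$ to $z$ is a sequence $p=p_0\prec\dots\prec p_n=z$ with $n\ge1$. Its \emph{weight} is $\prod_{i=0}^{n-1}w(p_i,p_{i+1})\prod_{i=1}^{n-1}m(dp_i)$. Let $G(p,z)$ be the total weight of the chains from $p$ to $z$. The increasing $n$-tuples of a set of mass $M$ have mass at most $M^n/n!$, so $G$ is locally bounded. Moving the endpoints of a chain gives
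\begin{equation}\label{mono}
G(p',z')\le W^4G(p,z)\qquad\text{if }p\le p'\text{ and }z'\le z.
\end{equation}
If $p\prec z=(e,s)$, then also
\begin{equation}\label{near}
G(p,o_s)\le W^2e^{Wm(\Delta(e,s))}\,G(p,z).
\end{equation}
Indeed, in a chain from $p$ to $o_s$, the last point with first coordinate less than $e$ can be linked to $z$, and the later points lie in $\Delta(e,s)$.

The reflection $(e,s)\mapsto(-s,-e)$ reverses the order and preserves (A1)--(A3). Every statement below therefore has a \emph{reflected} version.

\subsection{Exchanging two chains}

The \emph{past at time $a$} of a chain $\omega$ consists of its points with time at most $a$. We denote the last of them by $\zeta_a(\omega)$.

\begin{lem}\label{swap}
Let $a<t<s(z)$. Consider the pairs of chains $(\omega,\omega')$ that start at times at most $a$ and end at $o_t$ and $z$ respectively, with the product weight. There is an involution of a set of such pairs with the following properties.
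\begin{enumerate}[label=\rm(\roman*)]
\item It exchanges the pasts at time $a$, and keeps the points of $\omega'$ with time larger than $t$.
\item It changes the weight by a factor at most $W^4$.
\item Its domain contains almost every pair with $e(\zeta_a(\omega))\le e(\zeta_a(\omega'))$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\omega=(p_i)$, $\omega'=(p'_j)$, $\zeta_a(\omega)=p_{i_0}$ and $\zeta_a(\omega')=p'_{j_0}$. Call $(i,j)$ a \emph{meeting} if $i\ge i_0$, $j\ge j_0$ and
\[
p_i\prec p'_{j+1},\qquad p'_j\prec p_{i+1}.
\]
The time intervals of the two links then overlap, so meetings are totally ordered. If there is one, let $(i,j)$ be the first, and map the pair to
\[
(p'_0,\dots,p'_j,p_{i+1},\dots,o_t),\qquad(p_0,\dots,p_i,p'_{j+1},\dots,z).
\]
These chains meet at $(j,i)$, and we check that they have no earlier meeting. Only pairs containing one of the two modified links can change status. For $j'<j$, the link leaving $p_i$ meets the link $(p'_{j'},p'_{j'+1})$ if and only if $p_i\prec p'_{j'+1}$. This is so both before and after the exchange, because $p'_{j'}$ precedes both $p_{i+1}$ and $p'_{j+1}$. The same argument applies to the link leaving $p'_j$. Hence the map is an involution.

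Property (i) holds because $s(p'_j)<s(p_{i+1})\le t$. For fixed lengths and fixed $(i,j)$, the map permutes the integration variables and changes two factors $w$. This gives (ii).

For (iii), we may assume by (A1) that the two chains have no common time after $a$. For $i\ge i_0$, define $j(i)\ge j_0$ by $s(p'_{j(i)})<s(p_{i+1})<s(p'_{j(i)+1})$. Take the smallest $i\ge i_0$ with $e(p_{i+1})>e(p'_{j(i)})$. It exists, since the last link satisfies $e(o_t)=t>s(p'_{j(i)})\ge e(p'_{j(i)})$. We have $e(p_i)\le e(p'_{j(i)})$, by hypothesis if $i=i_0$ and by minimality otherwise. So $(i,j(i))$ is a meeting.
\end{proof}

In particular, if $p$ has time $a$ and $a<t<s(z)$, then
\begin{equation}\label{cross}
G(p,o_t)\,G(o_a,z)\le W^4\,G(o_a,o_t)\,G(p,z).
\end{equation}

\subsection{A ratio limit theorem}

We say that $z\to\pm\infty$ \emph{along the boundary} if $s(z)\to\pm\infty$ while $s(z)-e(z)$ stays bounded.

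\begin{prop}\label{ratio}
If $e(p)<e(p')$, then $G(p',z)/G(p,z)$ has a limit in $[0,\infty]$ as $z\to+\infty$ along the boundary.
\end{prop}

\begin{proof}
Put $u=G(p,\cdot)+G(p',\cdot)$. Let $P_z$ be the normalised weight of the chains that start from $p$ or $p'$ and end at $z$. Let $r(z)=G(p,z)/u(z)$ be the probability of starting from $p$, with the convention $r(p)=1$, $r(p')=0$. We must show that $r(z)$ converges. All times below are larger than $s(p)$ and $s(p')$.

\emph{Step 1: a reverse martingale.} For $a<s(z)$, the variable $M_a=r(\zeta_a)$ is the conditional probability of starting from $p$, given $\zeta_a$ and the later points. These $\sigma$-fields decrease with $a$. Hence, for $a<L<s(z)$,
\begin{equation}\label{mart}
E_zM_a=r(z),\qquad E_z(M_a-M_L)^2=E_zM_a^2-E_zM_L^2 .
\end{equation}

\emph{Step 2: compactness.} Let $m_a$ be the finite measure $\delta_p+\delta_{p'}+\one_{\{s\le a\}}u\,m$. Let $G_a(\zeta,z)$ be the weight of the chains from $\zeta$ to $z$ whose second point has time larger than $a$. Under $P_z$, the point $\zeta_a$ has density $G_a(\cdot,z)/u(z)$ with respect to $m_a$. Replacing the first point of such a chain by $p$ shows that this density is at most $W^2$.

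Next, let $t<L<s(z)$, and let $\zeta$ have time at most $t$ and satisfy $e(\zeta)>e(p)$. In a chain counted by $G_L(\zeta,z)$, we may replace $\zeta$ by $p$ followed by any point of the rectangle $\mathcal R=\{e(p)<e<e(\zeta),\ t<s<L\}$. Thus $u(z)\ge W^{-3}m(\mathcal R)G_L(\zeta,z)$, and
\begin{equation}\label{tight}
P_z(\zeta_t=\zeta_L\ne p)\le\int_{\zeta\neq p}\min\Big(W^2,\frac{W^3}{m(\mathcal R)}\Big)\,m_t(d\zeta)=:\epsilon_t(L).
\end{equation}
The bound does not depend on $z$, and by (A2) it tends to $0$ as $L\to\infty$.

Now take two sequences $z_n,z'_n\to+\infty$ along the boundary, with $r(z_n)\to\rho$ and $r(z'_n)\to\rho'$. After a diagonal extraction, the densities of $\zeta_a$ converge weakly-$*$ in $L^\infty(m_a)$ along both sequences, for every integer $a$. Let $\pi_a$ and $\pi'_a$ be the limit laws. By \eqref{mart}, we have $\int r\,d\pi_a=\rho$ and $\int r\,d\pi'_a=\rho'$, and the numbers $v_a=\int r^2d\pi_a$ and $v'_a=\int r^2d\pi'_a$ decrease to limits $v_\infty$ and $v'_\infty$.

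\emph{Step 3: the exchange.} Let $a<t=s(z_n)<L<s(z'_k)$, with $a$ and $L$ integers. Take independent chains $\omega$ and $\omega'$ with laws $P_{z_n}$ and $P_{z'_k}$; primed variables refer to $\omega'$. Consider the events
\[
O=\{e(\zeta_a)\le e(\zeta'_a)\},\qquad F=\{\zeta'_t\ne\zeta'_L\}.
\]
By \eqref{near} and (A1), if the endpoint of $\omega$ is replaced by $o_t$, its law is at most $CP_{o_t}$, where $C$ depends only on $W$, $m$ and $\sup_n(s(z_n)-e(z_n))$. We may then apply Lemma \ref{swap} on $O\cap F$. The exchange gives the past of $\omega$ to the second chain, and on $F$ it leaves $\zeta'_L$ in place. Therefore
\[
E\big[(M_a-M'_L)^2;\,O\cap F\big]\le C\,E(M'_a-M'_L)^2 .
\]
On $O\cap\{\zeta'_a=p\}$ we have $\zeta_a=p$, so $M_a=M'_a$. The event $\{\zeta'_a\ne p\}\setminus F$ is controlled by \eqref{tight}. It follows that
\[
E\big[(M_a-M'_a)^2;\,O\big]\le C\,E(M'_a-M'_L)^2+\epsilon_t(L).
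\]
Let $k\to\infty$, then $L\to\infty$, then $n\to\infty$. With \eqref{mart} we obtain
\[
\iint_{e(\zeta)\le e(\zeta')}\big(r(\zeta)-r(\zeta')\big)^2\,\pi_a(d\zeta)\,\pi'_a(d\zeta')\le C(v'_a-v'_\infty).
\]
Reversing the roles of the two sequences bounds the integral over $\{e(\zeta')\le e(\zeta)\}$ by $C(v_a-v_\infty)$. By Jensen's inequality,
\[
(\rho-\rho')^2\le C(v_a-v_\infty+v'_a-v'_\infty).
\]
The constant does not depend on $a$. Letting $a\to\infty$ gives $\rho=\rho'$.
\end{proof}

\section{Characterisation of the exponential Malthusian behaviour}\label{S3}

In this section we assume (H1)--(H3) and prove Theorem \ref{T2}. We write $K=[0,R]$. A \emph{visit} is an integer time at which the lineage is in $K$, and $\sigma_v$ is the first visit at or after time $v$.

\subsection{A smoothing lemma}

\begin{lem}\label{smooth}
For all $M\ge t_R$ and $\varrho>0$ there are $\delta,C>0$ such that $T_{s,t}f(x)\le C\int_\delta^Rf+\varrho$ whenever $x\in K$, $t_R\le t-s\le M$ and $0\le f\le\one_K$.
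\end{lem}

\begin{proof}
A lineage that ends in $K$ must jump. Considering its last jump, we get
\[
T_{s,t}f(x)\le C\,\E_{s,x}\int_s^t\!\int\kappa(r,X_r,y)f(\varphi_{r,t}(y))\,dy\,dr.
\]
Between two jumps, $X$ spends a time at most $C\delta_1$ below $\delta_1$. The times at which $X_r\le\delta_1$ thus contribute at most $\varrho/2$ if $\delta_1$ is small. At the other times, (H2) bounds $\kappa(r,X_r,y)$ by $C\one_{\{y\ge\delta\}}$ plus a function whose integral is as small as we wish. Finally, $\varphi_{r,t}(y)\ge y$, and $\varphi_{r,t}$ is bi-Lipschitz on bounded sets, uniformly for $t-r\le M$.
\end{proof}

\subsection{The condition is sufficient}

Assume (ii). Adding $q$ to $d$, we may suppose that $q=0$. By (H3), there is an integer $L$, valid in (H3) for the interval $[R/2,R]$, such that $Z_R(s,t)\ge c$ whenever $t-s\ge L$. For integers $r\ge v\ge s$, put
\[
\Gamma^v_{s,r}(x,dy)=\E_{s,x}[\mathcal E_{s,r};\,\sigma_v=r,\,X_r\in dy].
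\]
We claim that, for all $R'$ and $j$,
\begin{equation}\label{Gam}
\Gamma^v_{s,r}(x,K)\le C_{R',j}\,e^{-\varepsilon(r-s)}\qquad\text{if }x\le R',\ v\le s+j.
\end{equation}
For integer $s$ and $x\in K$, split the lineage at its last visit before $v$ and use the bound on $E_R$. For integer $s$ and $x\le R'$, the characteristic through $(s,x)$ was in $K$ at an integer time of $[s-t_{R'},s]$, because $R\ge R_0$. Following it without a jump has a weight bounded below, which reduces us to the first case. For real $s$, apply the Markov property at time $\lceil s\rceil$.

\emph{Step 1: a Harnack inequality.} Fix an integer $t$ and put $\phi_s=T_{s,t}\one_K$. For integers $s\le t$, let $\lo(s)$ and $\up(s)$ be the infimum and the supremum of $\phi_s$ on $K$. Then
\begin{equation}\label{dec}
\phi_s=\sum_{r=v}^t\Gamma^v_{s,r}\phi_r\quad(s\le v\le t),\qquad\qquad\lo(s)\ge c\,\lo(r)\quad(s+L\le r\le t).
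\end{equation}
Take $v=s+t_R$. By \eqref{Gam}, there is $M$ such that the kernels with $r>s+M$ have total mass at most $1/4$. To the other terms we apply Lemma \ref{smooth} with $\varrho=1/(4M)$. By (H3) there is $L_1\ge L$ such that $\int_\delta^R\phi_r\le C\lo(s-L_1)$ for these $r$. Hence
\[
\up(s)\le C\lo(s-L_1)+\tfrac12\max_{s\le r\le t}\up(r).
\]
This also holds when $s>t-t_R$, since then $\up(s)\le C$ and $\lo(s-L_1)\ge c$. Taking the maximum over later times and using the second part of \eqref{dec}, we find
\[
\up(r')\le C\lo(r)\qquad\text{for }r+L_1+L\le r'\le t.
\]
Insert this in \eqref{dec} with $v=r+L_1+L$. By \eqref{Gam}, we get $\phi_s(x)\le C_{R',j}\lo(r)$ for $x\le R'$ and $|s-r|\le j$, once $t-r$ is large. By (H3), $\phi_s(x)$ is also at least a constant times $\lo$ at a boundedly later time. Altogether, for $t-r$ large in terms of $R'$ and $j$,
\begin{equation}\label{har}
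C_{R',j}^{-1}\le\frac{\phi_s(x)}{\lo(r)}\le C_{R',j}\quad(x\le R',\ |s-r|\le j),\qquad\up(r')\le C\lo(r)\quad(r\le r'\le t).
\end{equation}

\emph{Step 2: a harmonic function.} Along a sequence $t\to\infty$, the functions $\phi_r/\lo(0)$ converge weakly-$*$ in $L^\infty(K)$ for every integer $r$. When $v\ge s+t_R$, the kernels $\Gamma^v_{s,r}(x,\cdot)$ are absolutely continuous, because the lineage has jumped. So \eqref{Gam}--\eqref{har} show that $\phi_s(x)/\lo(0)$ converges for every $(s,x)$. The limit $h$ is positive and inherits \eqref{har}. By dominated convergence, $T_{s,t}h_t=h_s$ and $h_s=\sum_{r\ge v}\Gamma^v_{s,r}h_r$.

Let $Y$ be the Markov process with transition kernels $P_{s,t}f=T_{s,t}(h_tf)/h_s$. The last identity says that its visits never stop. By \eqref{Gam} and \eqref{har}, the time between two visits has a tail bounded by $Ce^{-\varepsilon j}$. The same holds for the first visit from $x\le R'$, with $C$ depending on $R'$. Summing over the last visit up to time $v$, we see that if $Y$ starts in $K$ at an integer time $s\le v$, then
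\begin{equation}\label{gap}
\p(\text{no visit in }(v,v+j])\le Ce^{-\varepsilon j}.
\end{equation}
Thus there is $M_0$ such that, if $a-s\ge L+M_0$, there is a visit in $[a-L-M_0,a-L]$ with probability at least $1/2$. With (H3) and \eqref{har}, this gives $c_0\in(0,1)$ such that
\begin{equation}\label{doe}
P_{s,a}(x,\cdot)\ge c_0\,\mathrm{Unif}[R/2,R]\qquad\text{for }x\in K\text{ and integers }a\ge s+L+M_0.
\end{equation}

\emph{Step 3: decay of the oscillation.} We use an induction with tails, as in the regularity theory of nonlocal equations. Let $0\le f\le1$, $t\in\R$, $\rho_s=P_{s,t}f$, and let $M\ge L+M_0$ be an integer. Put $J_0=[0,1]$. For $i\ge1$, let $J_i$ be the smallest closed interval containing $\rho_s(x)$ for all $x\in K$ and all integers $s\le\lfloor t\rfloor-2iM$. These intervals are nested.

Start $Y$ from such a point $(s,x)$ and put $a=\lfloor t\rfloor-(2i-1)M$. Then $\rho_s(x)$ is the mean of $\xi=\rho_{\sigma_a\wedge t}(Y_{\sigma_a\wedge t})$. By \eqref{doe}, the law of $\xi$ has a component of mass $c_0$ that does not depend on $(s,x)$. By \eqref{gap}, for $1\le j<i$ we have $\xi\in J_{i-j}$ outside an event of probability at most $Ce^{-\varepsilon jM}$. Comparing $\xi$ with its projection on $J_{i-1}$, we obtain
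\[
|J_i|\le(1-c_0)|J_{i-1}|+2C\sum_{j=1}^{i-1}e^{-\varepsilon jM}|J_{i-j-1}| .
\]
If $M$ is large enough, induction gives $|J_i|\le(1-c_0/2)^i$.

So, for $x\in K$, the law $P_{s,t}(x,\cdot)$ converges in total variation to a probability $\pi_t$ as $s\to-\infty$, exponentially fast and uniformly in $t$. Stopping at the first visit extends this to real $s$ and $x\le R'$, with a rate $\beta>0$ independent of $R'$.

Finally, put $\lambda=\log(h_n(0)/h_{n+1}(0))$ on $[n,n+1)$ and $\tilde h_s=h_s\exp\int_0^s\lambda$. By \eqref{har}, $\lambda$ is bounded and $\log\tilde h$ is bounded on $\R\times[0,R']$. Moreover
\[
e^{-\int_s^t\lambda}\,T_{s,t}f=\tilde h_s\,P_{s,t}(f/\tilde h_t).
\]
Hence (i) holds with $\tilde h$ and $\nu_t=\pi_t/\tilde h_t$. The lower bound on $\nu_t([0,R'])$ for large $R'$ comes from \eqref{doe} at time $\lfloor t\rfloor$. \qed

\subsection{The condition is necessary}

Assume (i). We may suppose that $\lambda=0$, and we fix a large $R\ge R_0$. Then $Z_R(s,t)\ge c$ for large $t-s$, so it suffices to show that $E_R$ decays exponentially.

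Letting $t\to\infty$ in $T_{s,t}\one_K=T_{s,s'}T_{s',t}\one_K$ gives $h_s=T_{s,s'}h_{s'}$. Define $P_{s,t}$ and $Y$ as above, and let $\pi_t$ now be the restriction of $h_t\nu_t$ to $K$. For $x\in K$, the restriction of $P_{s,t}(x,\cdot)$ to $K$ is within $Ce^{-\beta(t-s)}$ of $\pi_t$ in total variation. Also $\pi_t(K)\ge c$. Letting the starting time tend to $-\infty$ shows that $\pi_sP_{s,t}\le\pi_t$ on $K$.

Fix an integer $t$. For integers $r\le t$ and $x\in K$, let $F_r(x)$ be the probability that $Y$, started at $(r,x)$, has no visit in $(r,t]$. Set $F_r=0$ outside $K$, and put $a_r=\sup F_r$ and $\bar a_r=\langle\pi_r,F_r\rangle$. Splitting at the last visit gives
\begin{equation}\label{last}
\sum_{r=s}^tP_{s,r}F_r(x)=1,\qquad x\in K.
\end{equation}
By Fatou's lemma, $\sum_{r\le t}\bar a_r\le1$. Therefore
\begin{equation}\label{n1}
\sum_{r<s}\bar a_r\le1-\sum_{r=s}^t\bar a_r\le C\sum_{r=s}^te^{-\beta(r-s)}a_r .
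\end{equation}
Now compare \eqref{last} with its average over $\pi_s/\pi_s(K)$. The terms with $r\ge s+M$ nearly cancel, and the term $r=s$ is $F_s(x)$. So, for any integer $M\ge1$, with sums restricted to $r\le t$,
\begin{equation}\label{n2}
a_s\le C\sum_{s\le r<s+M}\bar a_r+C\sum_{r\ge s+M}e^{-\beta(r-s)}a_r .
\end{equation}
For $0<\alpha\le\beta/2$ and $s_0\le t$, write $\|a\|=\sum_{s=s_0}^te^{\alpha(t-s)}a_s$, and likewise for $\bar a$. Summing \eqref{n2} with these weights, for $M$ large, gives $\|a\|\le C\|\bar a\|$. Summing \eqref{n1} then gives
\[
\frac{\|\bar a\|-1}{e^\alpha-1}\le\sum_{r=s_0}^t\bar a_r\,\frac{e^{\alpha(t-r)}-1}{e^\alpha-1}\le C\|a\|\le C'\|\bar a\|,
\]
where $C'$ does not depend on $\alpha$, $s_0$ or $t$. For small $\alpha$ this forces $\|\bar a\|\le2$, and so $a_s\le Ce^{-\alpha(t-s)}$. Since $\log h$ is bounded on $\R\times K$, we conclude that $E_R(s,t+1)\le Ca_s\le Ce^{-\alpha(t-s)}$. \qed

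\section{Proof of the main results}\label{S4}

Until Section \ref{S44} we assume (K1) and (K2), which imply (H1). The symbol $\asymp$ means that the ratio of the two sides is bounded above and below by positive constants.

\subsection{Lineages as chains}

The assumptions give $g_0\le g\le C$ for some $g_0>0$, as well as $b\le C$, $\bar\kappa(t,z)\asymp z^{\theta-1}$ and $\tau/(1+x)=g+O((1+x)^{-\eta})$. Characteristics grow exponentially, so
\begin{equation}\label{int}
\int_s^\infty(1+\varphi_{s,r}(x))^{-\eta}dr\le C(1+x)^{-\eta}.
\end{equation}
Consequently, uniformly in $s\le t$ and $x$,
\begin{equation}\label{dist}
\frac{1+\varphi_{s,t}(x)}{1+x}\asymp\partial_x\varphi_{s,t}(x)\asymp e^{\int_s^tg},\qquad e^{-\int_s^tD(r,\varphi_{s,r}(x))dr}\asymp e^{-\int_s^t\bar D}.
\end{equation}

The characteristic through size $x$ at time $s$ left $0$ at some time $e\le s$, with $s-e\asymp\log(1+x)$. We identify this space-time point with $(e,s)\in\Hh$ and denote it by $[s,x]$. In particular $[s,0]=o_s$. Moreover, $[s,x]\prec[t,y]$ exactly when $s<t$ and $y<\varphi_{s,t}(x)$, that is, when a particle at $[s,x]$ can have a child at $[t,y]$. The density of such births is
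\[
Q([s,x],[t,y])=e^{-\int_s^tD(r,\varphi_{s,r}(x))dr}\,\kappa(t,\varphi_{s,t}(x),y).
\]
Put
\[
\Lambda(t)=\int_0^t(\bar D+\theta g),\qquad A([s,x])=\frac{e^{\Lambda(s)}}{(1+x)^\theta},\qquad m(dt,dy)=\frac{y^{\theta-1}}{(1+y)^\theta}\,dt\,dy,
\]
and define $w$ by
\[
Q(p,z)\,dt\,dy=\frac{A(p)}{A(z)}\,w(p,z)\,m(dz),\qquad z=[t,y],\ y>0.
\]
For $y=0$, set $w(p,z)=\one_{\{p\prec z\}}$. Then (A3) follows from (K1) and \eqref{dist}, and (A1) is clear. By \eqref{dist}, the ratio of two distinct characteristics stays away from $1$. This gives the first half of (A2), and the second half holds because $\int^\infty dy/y=\infty$.

For $r\le t$, let $S_tf([r,y])=e^{-\int_r^tD(v,\varphi_{r,v}(y))dv}f(\varphi_{r,t}(y))$, and let $S_tf$ vanish at later times. The Duhamel series reads
\begin{equation}\label{duh}
T_{s,t}f(x)=S_tf(p)+A(p)\int G(p,z)\,\frac{S_tf(z)}{A(z)}\,m(dz),\qquad p=[s,x].
\end{equation}
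If $f$ vanishes outside $[0,R]$ and $t\ge s+t_R$, the first term is zero and the integral is carried by $\Delta(t-t_R,t)$.

We shall also apply \eqref{duh} to $f_y(x)=(1+x)^{-\theta}\one_{\{x>y\}}$. By \eqref{dist}, we have $S_tf_y(z)\asymp A(z)e^{-\Lambda(t)}\one_{\{z\prec[t,y]\}}$ at points of time less than $t$. Splitting chains at their last link, we obtain
\begin{equation}\label{dict}
A(p)\,G(p,[t,y])\asymp e^{\Lambda(t)}\,T_{s,t}f_y(x),\qquad p=[s,x],\ s<t.
\end{equation}

Proposition \ref{ratio} provides limits in $[0,\infty]$, and it remains to exclude the values $0$ and $\infty$. The inequality \eqref{cross} lets us do this by comparison with any other solution. We choose solutions whose lineages avoid small sizes, so that they can be estimated directly.

\subsection{Proof of Theorem \ref{T1}(i)}

\begin{lem}\label{fast}
There are $\gamma\ge1$ and a bounded function $\ell$ such that $V(x)=(1+x)^\gamma$ satisfies $T_{s,t}V(x)\asymp V(x)\exp\int_s^t\ell$, uniformly in $s\le t$ and $x\geq0$.
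\end{lem}

\begin{proof}
Let $\chi(s,x)=\lim_{t\to\infty}\big(\log(1+\varphi_{s,t}(x))-\int_s^tg\big)$. By \eqref{int}, the limit exists and equals $\log(1+x)+O((1+x)^{-\eta})$. It is non-decreasing in $x$ and increases at rate $g$ along characteristics. Put $V_s=e^{\gamma\chi(s,\cdot)}\asymp V$.

Under a new law $\tilde\p$, let $X$ jump with the kernel $\tilde\kappa(r,x,y)=\kappa(r,x,y)V_r(y)/V_r(x)\le\kappa(r,x,y)$, whose total mass we call $\tilde b(r,x)$. The Duhamel series gives
\[
T_{s,t}V_t(x)=V_s(x)\,\tilde\E_{s,x}\exp\int_s^t(\gamma g+\tilde b-D)(r,X_r)\,dr.
\]
For $x\ge1$ and $y<x$, we have $|V_r(y)/V_r(x)-(y/x)^\gamma|\le C_\gamma x^{-\eta}$. By (K2), the integrand is therefore $\ell(r)+U(r,X_r)$, where
\[
\ell(r)=\gamma g(r)+\int_0^1z^\gamma\bar\kappa(r,z)\,dz-\bar D(r),\qquad|U(r,x)|\le\min\big(C_0,\,C_\gamma(1+x)^{-\eta}\big).
\]
The constant $C_0$ does not depend on $\gamma$.

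Let $L_v$ be the total size of the downward jumps of $\chi(r,X_r)$ during $(s,s+v]$. Since $\tilde\kappa(r,x,y)V_r(x)/V_r(y)$ has mass $b\le C$, we have $\tilde\E e^{\gamma L_v}\le e^{Cv}$, with $C$ independent of $\gamma$. The time $\sigma=\sup\{v\ge0:L_v\ge g_0v/2\}$ thus satisfies
\[
\tilde\p(\sigma>n)\le\sum_{j\ge n}e^{C(j+1)-\gamma g_0j/2}.
\]
Fix $\gamma$ so large that $\tilde\E e^{C_0\sigma}$ is bounded. For $v>\sigma$ we have $\log(1+X_{s+v})\ge g_0v/2-C$. Hence $\int_s^\infty|U(r,X_r)|\,dr\le C_0\sigma+C$. It follows that $\tilde\E\exp(\pm\int_s^tU)\le C$, and the Cauchy--Schwarz inequality gives the matching lower bound.
\end{proof}

Apply \eqref{cross} with $p=[s,x]$, $a=s$ and $z=[t+1,y]$. By \eqref{dict}, it becomes
\[
T_{s,t}f_0(x)\;T_{s,t+1}f_y(0)\le C\;T_{s,t}f_0(0)\;T_{s,t+1}f_y(x).
\]
Integrate in $y$ against $\delta_0+(1+y)^{\gamma+\theta-1}dy$. This replaces $f_y$ by a function comparable to $V$ on $(0,\infty)$. Lemma \ref{fast} and \eqref{dict} then yield
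\begin{equation}\label{fh}
A([s,x])\,G([s,x],o_t)\le C(1+x)^\gamma A(o_s)\,G(o_s,o_t),\qquad s<t.
\end{equation}
For $a<a'<t$, the reflected form of \eqref{near}, followed by \eqref{fh}, gives
\[
G(o_a,o_t)\le C_{a,a'}\,G((a,a'),o_t)\le C'_{a,a'}\,G(o_{a'},o_t).
\]
Every $p\in\Delta(a,a')$ satisfies $o_a\le p\le o_{a'}$. By \eqref{mono} and \eqref{near}, the ratio $G(p,z)/G(o_0,z)$ therefore stays away from $0$ and $\infty$ as $z\to+\infty$ along the boundary. Apply Proposition \ref{ratio} to the pairs $(o_a,p)$ and $(o_a,o_0)$, with $a<\min(e(p),0)$. We find that
\[
h_s(x):=\lim_z\frac{A(p)\,G(p,z)}{G(o_0,z)},\qquad p=[s,x],
\]
exists in $(0,\infty)$.

By \eqref{mono}, \eqref{near} and \eqref{fh}, the ratio in this limit is at most $C_{s,R}(1+x)^\gamma$ when $z\in\Delta(t-t_R,t)$ and $t$ is large. Dominated convergence shows that its integral against $\mu(dx)$ tends to $\langle\mu,h_s\rangle$ along every sequence of such points with $t\to\infty$. The convergence is thus uniform on $\Delta(t-t_R,t)$. Since $A(o_0)=1$, assertion (i) follows from \eqref{duh}. Applying it at time $s'$ to the compactly supported measure $T_{s,s'}(x,\cdot)$ gives $T_{s,s'}h_{s'}=h_s$. \qed

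\subsection{Proof of Theorem \ref{T1}(ii)}

\begin{lem}\label{slow}
There are $\epsilon\in(0,1)$ and a bounded function $\ell$ such that, with $U(x)=x^{\theta-1-\epsilon}$,
\[
\int_1^\infty T_{r,t}f_0(x)\,U(x)\,dx\asymp\exp\int_r^t\ell,\qquad\text{uniformly in }r\le t.
\]
\end{lem}

\begin{proof}
Start from the density $U\one_{[1,\infty)}$ at time $r$. Let $u^1_t$ be the density at time $t$ carried by the lineages that have not jumped below $1$. Let $\hat X$ run backwards in time along the characteristics, and jump from $x$ up to $x'$ at rate $\kappa(v,x',x)U(x')/U(x)\,dx'$. Call its total jump rate $\hat b(v,x)$. Reading the Duhamel series backwards, we get, for $x\ge1$,
\[
u^1_t(x)=U(x)\,\hat\E_{t,x}\Big[\exp\int_r^t\Big(\hat b-D-\frac{\partial_x(\tau U)}U\Big)(v,\hat X_v)\,dv;\ \hat X\ge1\text{ on }[r,t]\Big].
\]
With $x'=x/z$, we have $\hat b(v,x)=\int_0^1x'\kappa(v,x',x'z)\,z^{\epsilon-\theta}dz$. By (K2), the integrand above differs by at most $C_1\hat X_v^{-\eta}$ from
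\[
\ell(v)=\int_0^1z^{\epsilon-\theta}\bar\kappa(v,z)\,dz-\bar D(v)-(\theta-\epsilon)g(v)\ \ge\ \frac c\epsilon-C.
\]
Here $C_1,c,C$ do not depend on $\epsilon$, since the error in $\hat b$ is at most $Cx^{-\eta}\int_0^1z^{\eta-1}dz$.

While $\hat X\ge1$, its logarithm decreases at speed at most $C_2$, and makes upward jumps of size at least $1$ at a rate at least $c/\epsilon$. By thinning, there is a Poisson process $\mathcal N$ of rate $c/\epsilon$ such that
\[
\log\hat X_{t-v}\ge\log x+\mathcal N_v-C_2v
\]
until $\hat X$ falls below $1$. Let $\sigma=\sup\{v\ge0:\mathcal N_v\le(C_2+1)v\}$. For small $\epsilon$, a Chernoff bound gives $\hat\E e^{C_1\sigma}<\infty$. On the event $\{\hat X\ge1\}$ we have $\int\hat X_v^{-\eta}dv\le\sigma+1/\eta$. Hence $u^1_t\le CU\exp\int_r^t\ell$.

Conversely, choose $\sigma_0$ with $\hat\p(\sigma\le\sigma_0)\ge1/2$. If $\log x>C_2\sigma_0$, then $\hat X$ stays above $1$ on the event $\{\sigma\le\sigma_0\}$. So $u^1_t(x)\ge cU(x)\exp\int_r^t\ell$ for these $x$. As $f_0U$ is integrable on $[1,\infty)$, we obtain $\int f_0u^1_t\asymp\exp\int_r^t\ell$.

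It remains to bound the other lineages. By (K1), they first jump below $1$ at time $v$ with an intensity at most $C\int f_0u^1_v$. Their total weight then grows at a rate at most $C_3=\sup(b-D)$. If $\epsilon$ is so small that $\ell\ge C_3+1$, they contribute at most
\[
C\int_r^te^{\int_r^v\ell}\,e^{C_3(t-v)}\,dv\le C\exp\int_r^t\ell.\qedhere
\]
\end{proof}

Let $r<a<a'$ and $z=(a,a')$. For $p=[r,x]$ with $x\ge1$, the reflected form of \eqref{cross} is
\[
G(o_r,z)\,G(p,o_a)\le W^4\,G(o_r,o_a)\,G(p,z).
\]
By \eqref{dict} and $f_y\le f_0$, it implies
\[
G(o_r,z)\,T_{r,a}f_0(x)\le C_{a,a'}\,G(o_r,o_a)\,T_{r,a'}f_0(x).
\]
Integrate against $U(x)\,dx$, and use Lemma \ref{slow} and then \eqref{near}. We get
\[
G(o_r,o_{a'})\le C_{a,a'}\,G(o_r,o_a),\qquad\text{uniformly in }r<a.
\]
As before, it follows that $G(p,z)/G(p,o_0)$ stays away from $0$ and $\infty$ as $p\to-\infty$ along the boundary, uniformly for $z$ in bounded sets. By the reflected form of Proposition \ref{ratio}, this ratio has a limit $n(z)\in(0,\infty)$. With $p=[s,x]$, formula \eqref{duh} and bounded convergence give
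\[
\lim_{s\to-\infty}\frac{T_{s,t}f(x)}{A(p)\,G(p,o_0)}=\int n(z)\,\frac{S_tf(z)}{A(z)}\,m(dz).
\]
As a function of $f$, the right-hand side is a Radon measure equivalent to Lebesgue measure, and it does not depend on $x$. Dividing it by its value for $t=0$ and $f=\one_{[0,1]}$ defines $\nu_t$ and proves (ii). \qed

\subsection{Proof of the corollaries}\label{S44}

\begin{proof}[Proof of Corollary \ref{C1}]
We may assume that $f\ge0$ and $\int f>0$. By periodicity,
\[
\frac{T_{s,t+n}f(x)}{\Theta_n}=\frac{T_{s,t+n}f(x)}{T_{0,t+n}f(0)}\cdot\frac{T_{-n,t}f(0)}{T_{-n,0}\one_{[0,1]}(0)},
\]
and Theorem \ref{T1} gives the limit of each factor. In the same way, $\Theta_{n+1}/\Theta_n\to\nu_1([0,1])$, which lies in $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Take $R\ge\sup_r\varphi_{r,r+1}(R_1)$. A lineage counted in $E_R(s,t)$ with $t\ge s+2$ stays above $R_1$ during $[s,t-1]$. By Dynkin's formula, $\mathcal E_{s,r}V(X_r)\exp(-\int_s^rq)$ is a supermartingale as long as $X$ stays above $R_1$. The last unit of time costs a bounded factor, since $\A_tV\le CV$ everywhere. Hence $E_R(s,t)\le C\exp\int_s^tq$.

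In case (a), the lower bound on $Z_R$ extends to every larger $R$ by (H3). So Theorem \ref{T2}(ii) holds.

In case (b), the generator of $X$ maps $V$ to $\A_tV-(b-D)V\le(q-q_1)V+C$. Gronwall's lemma gives $\E_{s,x}V(X_t)\le Ce^{-\varepsilon(t-s)}V(x)+C$. For $R$ large, and then $t-s$ large, we get $\p_{s,x}(X_t\le R)\ge1/2$ for all $x\le R$. Thus $Z_R(s,t)\ge\frac12\exp\int_s^tq_1$, and we are in case (a).
\end{proof}

\section{More examples}\label{S5}

\paragraph{The local assumptions.}
Condition (H2) holds for self-similar kernels $k=k_0(y/x)/x$ with $k_0\in L^1$. It also holds for the $L^1$-continuous kernels of \cite{Cav}.

Condition (H3) holds if, for some $x_*$ and all $\delta,R$, the function $\kappa$ is bounded away from $0$ on $\{t\in\R,\ x_*\le x\le R,\ \delta\le y\le x/2\}$. Indeed, let the lineage grow until just before time $t$, and then make one jump to the required characteristic. In particular, (K1) implies both (H2) and (H3).

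For constant coefficients, (H3) follows from the irreducibility of $X$ on $(0,\infty)$. The return time to $\delta$ has a density, so the intensity of the passages at $\delta$ is locally bounded below at large times, and the flow carries these passages across $[\delta,R]$.

\paragraph{A criterion on time averages.}
Let $d=0$ and $k=k_0(y/x)/x$ with $N\ge1$, and assume (H1) and (H3). Put $M_p=\int_0^1z^pk_0(z)\,dz$. Suppose that $\tau(t,x)/x\le g(t)$ and $B(t,x)\ge B_1(t)\ge0$ for large $x$. Here $g$ and $B_1$ are bounded, and their averages over long intervals converge uniformly to $\langle g\rangle$ and $\langle B_1\rangle$.

Take $V=x^p$ for $x\ge1$, where $M_p<1$. For any small $\varrho>0$, the choice $q=pg-(1-M_p-\varrho)B_1$ is admissible in Corollary \ref{C2}. Case (b), with $q_1=0$, gives Malthusian behaviour with exponential speed as soon as
\[
p\,\langle g\rangle<(1-M_p)\,\langle B_1\rangle\qquad\text{for some }p>0.
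\]
For $k_0=2$ this reads $\langle B_1\rangle>(3+2\sqrt2)\langle g\rangle$, with the constant found in \cite{VW} for constant coefficients.

As an illustration, take $\tau=g_1(t)(1+x)^\alpha$, $B=B_2(t)x/(1+x)$ and $k=2/x$, with $g_1$ and $B_2$ measurable and bounded away from $0$ and $\infty$. For $\alpha<1$ the criterion always holds, since $g$ can be an arbitrarily small constant. For $\alpha=1$ it may fail, but Theorem \ref{T1} applies. The initial condition is thus forgotten for every $\alpha\le1$ and every such environment.

\paragraph{A profile without Malthusian behaviour.}
Take $\tau=1+x$, $B=x/(2+2x)$, $k=2/x$ and $d=1/(2+2x)$. Then $\kappa=1/(1+x)$ and $D=1/2$, so (K1) and (K2) hold. Let $\xi$ be the centred L\'evy process with unit drift and negative standard exponential jumps at rate one, started at $\log(1+x)$. Then
\[
T_{0,t}f(x)=e^{t/2}\,\E\Big[f(e^{\xi_t}-1);\ \inf_{[0,t]}\xi\ge0\Big].
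\]
For $f=\one_{[0,1]}$ the expectation tends to $0$, but more slowly than any exponential. So \eqref{malthus} has no non-trivial limit for any $\lambda$, whereas Corollary \ref{C1} applies.

\paragraph{Condition (K2) cannot simply be dropped.}
Keep $\tau=1+x$ and $\kappa=1/(1+x)$. Let $D=6$, except on the characteristics that start from the sizes $i=1,2$ at time $0$, where $D=D_i(t)\in\{1,4\}$. Then (K1) holds. Put $a_i(t)=\exp(-\int_0^tD_i)$.

After its first jump, a lineage almost surely spends no time on these two curves, so the weight of its descendants decays at a rate at least $5$. This gives an upper bound, and a single jump just before time $t$ gives a lower bound:
\[
c\,e^{-t}a_i(t)\le T_{0,t}\one_{[0,1]}(i)\le2a_i(t),\qquad t\ge1.
\]
Let $(D_1,D_2)$ alternate between $(1,4)$ and $(4,1)$ on intervals whose lengths grow fast enough. The ratio of the two solutions then has upper limit $\infty$ and lower limit $0$.

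\end{document}
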